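\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sL{\mathsf{L}}
\def\sN{\mathsf{N}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\cone{\operatorname{cone}}
\def\End{\operatorname{End}}
\def\Fun{\operatorname{Fun}}
\def\HH{\operatorname{HH}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\op{\operatorname{op}}
\def\Perf{\operatorname{Perf}}
\def\RHom{\operatorname{RHom}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\uS{\overline{\operatorname{Sdim}}\,}
\def\lS{\underline{\operatorname{Sdim}}\,}
\def\rK{\widetilde{K}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Serre dimension in any characteristic]{Non-negativity of Serre
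dimension and Calabi--Yau dimension for smooth and proper DG algebras
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field and let $\sT \neq 0$ be the category of perfect
modules over a smooth and proper DG $k$-algebra.

We prove that the upper Serre dimension of $\sT$ is non-negative, as
conjectured by Elagin and Lunts, and that it is zero only if $\sT$ is
semisimple. It also bounds the lower Serre dimension of each non-zero
admissible subcategory. In particular, negative Calabi--Yau dimension
does not occur in characteristic $p$. No lifting or Hodge-to-de Rham
degeneration is assumed.

The proofs rest on a vanishing theorem for traces of nilpotent
twisted endomorphisms, which we obtain by d\'evissage in negative
K-theory.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a field of arbitrary characteristic, $A$ a smooth and
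proper DG $k$-algebra, and $\sT = \Perf(A)$ its category of perfect
modules. We assume throughout that $\sT \neq 0$.

Elagin and Lunts attached to $\sT$ a lower and an upper Serre
dimension, $\lS\sT \leq \uS\sT$. They conjectured that the upper one
is non-negative \cite[conj.\ 5.9]{EL}, and it is expected to vanish
only in trivial cases \cite{El}. Our main result confirms both
statements.

{\bf Theorem A. }
{\em
\begin{enumerate}
\item We have $\uS\sT \geq 0$. Equality holds if and only if $A$ is
Morita equivalent to a finite dimensional separable algebra.

\item If $\sU \subseteq \sT$ is a non-zero admissible subcategory,
then $\lS\sU \leq \uS\sT$.

\item If, in {\rm (2)}, the categories $\sU$ and $\sT$ are
fractionally Calabi--Yau of dimensions $\delta'$ and $\delta$, then
$0 \leq \delta' \leq \delta$. Moreover, $\delta' = \delta$ if and
only if $\sU$ is an orthogonal direct factor of $\sT$.
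\end{enumerate}
}

For example, let $X$ be a smooth projective variety over any field.
By parts (1) and (2), a non-zero fractionally Calabi--Yau admissible
subcategory of $\sD^{\rm b}(X)$ has dimension between $0$ and $\dim
X$. For Calabi--Yau subcategories, the lower bound was conjectured by
Kuznetsov \cite[conj.\ 5.6]{Ku}; see \cite[sec.\ 5]{Ku} for the upper
bound.

The closest earlier work is due to Brav, Gao, and Wang \cite{BGW}.
They prove part (1) for fractionally Calabi--Yau categories in
characteristic zero. In characteristic $p$ they prove it for
Calabi--Yau categories over a perfect field, provided that the
Hodge-to-de Rham spectral sequence degenerates. Their argument uses
the cyclotomic Frobenius, and degeneration is what makes this map
injective. The point of the present paper is a different argument
which needs no such hypothesis.

Secondly, we bound Hochschild homology and cohomology.

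{\bf Theorem B. }
{\em
Set $d = \uS\sT$ and $e = \lS\sT$.
\begin{enumerate}
\item We have $\HH_j(A) = 0$ for $|j| > d$, and $\HH^j(A) = 0$ for
$j \notin [e-d, 2d]$.

\item If $\sT$ is fractionally Calabi--Yau, then $\HH^{<0}(A) = 0$
and $\HH^0(A)$ is an \'etale $k$-algebra.

\item Let $k$ be perfect of characteristic $p$, and suppose that $A$
lifts to a smooth and proper DG algebra over $W_2(k)$. If $d < p+1$,
then the Hodge-to-de Rham spectral sequence of $A$ degenerates.
\end{enumerate}
}

For fractionally Calabi--Yau categories in characteristic zero, parts
(1) and (2) are in \cite[thm.\ 1.4]{BGW}. In characteristic $p$, the
Calabi--Yau case is in \cite[thm.\ 1.2]{BGW} under the assumption of
degeneration and for $p$ large compared with $d$. Part (3) follows
from part (1) and a theorem of Mathew \cite{M}. It has the form of
the theorem of Deligne and Illusie \cite{DI}, with Serre dimension in
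place of dimension.

Sections \ref{sec:basic} and \ref{sec:devissage} prepare for a
theorem on traces, Theorem C below, which is proved in Section
\ref{sec:traces}. Theorems A and B are deduced in Section
\ref{sec:proof}. The rest of the introduction fixes the terminology
and describes the method.

\subsection{What is Serre dimension?}

Modules are right DG modules, gradings are cohomological, and
$\Sigma$ is the suspension. Tensor products, pullbacks, and colimits
are derived. For a complex $X$, let $\inf X$ and $\sup X$ be the
infimum and supremum of the degrees of its non-zero cohomology, so
$\inf 0 = \infty$.

The DG algebra $A$ is proper if its total cohomology is finite
dimensional, and smooth if it is perfect over $A^e = A^{\op}
\otimes_k A$. A bimodule $M$ acts on modules by $ME = E \otimes_A M$,
and we write $M^n$ for its $n$th tensor power over $A$. Set
\[
  \gamma(M) = \limsup_{n \to \infty} \frac{-\inf M^n}{n}.
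\]
Note that $\gamma(\Sigma^j M) = \gamma(M) + j$.

The bimodule $S = \Hom_k(A,k)$ gives the Serre functor of $\sT$, and
the Serre dimensions of \cite{EL} are
\[
  \uS\sT = \gamma(S), \qquad
  \lS\sT = \liminf_{n \to \infty} \frac{-\sup S^n}{n}.
\]
If $S^b \cong \Sigma^a A$ as bimodules with $b > 0$, then $\sT$ is
called fractionally Calabi--Yau of dimension $a/b$, and both Serre
dimensions equal $a/b$. For the derived category of a smooth
projective variety $X$, both equal $\dim X$.

Smoothness cannot be dropped from Theorem A: the graded dual numbers
are proper and can have any integer as their Calabi--Yau dimension
\cite[exa.\ 5.7]{EL}.

\subsection{Traces}

Let $M$ be a perfect bimodule and $f \colon E \to ME$ a morphism in
$\sT$. Its powers are
\[
  f^n = M^{n-1}(f) \circ \cdots \circ M(f) \circ f \colon E \to M^n E,
\]
and $f$ is nilpotent if one of them is zero. With $E^{\vee} =
\RHom_A(E,A)$, the evaluation $E^{\vee} \otimes_k E \to A$ induces
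the trace
\[
  \tr \colon \Hom(E,ME) = {\rm H}^0(E \otimes_A M \otimes_A E^{\vee})
  \to \HH_0(A,M).
\]

{\bf Theorem C. }
{\em
Let $M$ be a perfect bimodule with $\gamma(M) \leq 0$. Then $\tr(f) =
0$ for each nilpotent $f \colon E \to ME$.
}

If $\gamma(M) < 0$, then every $f$ is nilpotent for degree reasons.
The case of Theorem C where $k$ has characteristic zero and $M =
\Sigma^{-m}A$ with $m \geq 0$ is \cite[thm.\ 1.3]{BGW}. The strategy
of playing trace vanishing against Serre duality, both in $\sT$ and
in the category of bimodules, is taken from that paper.

\subsection{D\'evissage}

Suppose that $\sT$ had a bounded t-structure for which $\Sigma M$ was
left exact. Then $f$ would be strictly triangular for the Postnikov
filtration of $E$, so its trace would vanish. No such t-structure is
available in general.

Smoothness and properness do give truncations up to a bounded error.
These suffice for d\'evissage when $M$ sits in very high degrees. We
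reach that situation by iterating a construction of Land and Tamme
\cite{LT}. Each iteration gains one cohomological degree and moves
the problem one step further into negative K-theory. The latter does
no harm, because the error in the truncations is unchanged when
Laurent variables are adjoined.

Land and Tamme use their construction to raise connectivity, in
proving that truncating invariants are nilinvariant. D\'evissage
theorems for coconnective extensions in the presence of a t-structure
are due to Burklund and Levy \cite{BL} and to Efimov \cite{Ef}, whose
proof also raises coconnectivity step by step.

\section{Basic properties of $A$}
\label{sec:basic}

The following two remarks collect standard facts.

\begin{Remark}
\label{rmk:Serre}
The category $\sT$ has finite dimensional total $\Hom$ spaces and is
Krull--Schmidt. By \cite{Sh}, the bimodule $S$ is perfect and
invertible with inverse $\RHom_{A^e}(A,A^e)$. Hence
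\begin{equation}
\label{equ:HH}
  \HH_j(A,N) \cong \Hom_{A^e}(S^{-1}, \Sigma^{-j}N).
\end{equation}
Serre duality shows that the cohomology of $S^{-n}$ is dual to that
of $S^{n+1}$, so
\begin{equation}
\label{equ:lower}
  \gamma(S^{-1}) = -\lS\sT.
\end{equation}
The Serre pairing has the form
\[
  \Hom(F,SE) \times \Hom(E,F) \to k, \qquad (u,v) \mapsto \Tr_E(uv).
\]
The functional $\Tr_E$ is the composite of $\tr$ with the map
$\HH_0(A,S) \to k$ given by evaluation at $1 \in A$.
\end{Remark}

\begin{Remark}
\label{rmk:Fun}
An admissible subcategory of $\sT$ is again the category of perfect
modules over a smooth and proper DG algebra; see \cite{LS}.

Let $\sU = \Perf(A')$ with $A'$ smooth and proper. The derived
category $\Fun(\sU,\sT)$ of DG functors is $\Perf(A'^{\op} \otimes_k
A)$, and this DG algebra is smooth and proper; see \cite[sec.\
2]{TV}. We identify functors with bimodules and write composition by
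juxtaposition.

If $N$ and $N'$ are perfect bimodules over $A$ and $A'$, then the
endofunctor $M \colon \Phi \mapsto N\Phi N'$ of $\Fun(\sU,\sT)$ is
given by the perfect bimodule $N' \otimes_k N$. Therefore
\begin{equation}
\label{equ:sum}
  \gamma(M) \leq \gamma(N) + \gamma(N').
\end{equation}
In particular, the Serre functor of $\Fun(\sU,\sT)$ is $\Phi \mapsto
S_{\sT}\Phi S_{\sU}$.
\end{Remark}

From now on, $R$ denotes a ring $k[t_1^{\pm 1}, \ldots, t_r^{\pm 1}]$
with $r \geq 0$, and $P_R = P \otimes_k R$ for a DG algebra $P$. It
is essential that the constant in the next lemma is independent of
$r$.

\begin{Lemma}
\label{lem:h}
There is an integer $h \geq 1$, depending only on $A$, with the
following properties.
\begin{enumerate}
\item If $E$ and $F$ are $A_R$-modules with $\inf F \geq \sup E + h$,
then $\Hom_{A_R}(E,F) = 0$.

\item If $E$ is a right and $L$ a left $A$-module, both bounded
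below, then $\inf(E \otimes_A L) \geq \inf E + \inf L - h$.

\item For each $E \neq 0$ in $\Perf(A_R)$ there is $v \colon E' \to
E$ in $\Perf(A_R)$ with $\sup E' \leq \inf E + h$ and $\inf\cone(v) >
\inf E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $A$ is perfect over $A^e$, the functors $\RHom_{A^e}(A,-)$ and
$A \otimes_{A^e} -$ lower $\inf$ by at most a constant. Applying them
to $\RHom_R(E,F)$ and $L \otimes_k E$ gives $\RHom_{A_R}(E,F)$ and $E
\otimes_A L$. This proves (1) and (2) with some constant $h_0 \geq
1$.

For (3), say that $Z \in \Perf(A_R)$ has {\em overlap} $c \geq 0$ if
for every integer $a$ there is a distinguished triangle $Z' \to Z \to
Z''$ in $\Perf(A_R)$ with
\[
  \sup Z' \leq a + c, \qquad \inf Z'' \geq a + 1.
\]
We call this a truncation at $a$.

Let the cohomology of $A$ lie in degrees $[-w,w]$, and let $V$ be a
perfect complex over $R$. The canonical truncations of $V$ are
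perfect because $R$ is regular noetherian. Truncating $V$ at $a+w$
shows that $V \otimes_k A$ has overlap $2w$.

Now let $Z_1 \to Z \to Z_2 \to \Sigma Z_1$ be a distinguished
triangle where $Z_i$ has overlap $c_i$. Truncate $Z_2$ at $a$ and
$Z_1$ at $a + c_2 + h_0$. Then $\Hom(Z_2', \Sigma Z_1'') = 0$ by (1),
so $Z_2' \to \Sigma Z_1$ factors through $\Sigma Z_1'$. The $3 \times
3$ lemma gives a triangle $Z' \to Z \to Z''$ in which $Z'$ is an
extension of the $Z_i'$ and $Z''$ is an extension of the $Z_i''$.
Hence $Z$ has overlap $c_1 + c_2 + h_0$.

To deal with direct summands we use a trick from \cite{Th}. The
bimodule $A$ is a summand of an object in the triangulated
subcategory generated by $A^e$. The cone of the complementary
idempotent is $A \oplus \Sigma A$, so this lies in the subcategory.
So does $A \oplus \Sigma^3 A$, being the cone of the map $\Sigma A
\oplus \Sigma^2 A \to A \oplus \Sigma A$ which is the identity on
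$\Sigma A$ and zero elsewhere. Thus $A \oplus \Sigma^{-3}A$ is a
finite iterated extension of (de)suspensions of $A^e$.

Tensoring with $E$ shows that $Z = E \oplus \Sigma^{-3}E$ is an
iterated extension of a fixed number of (de)suspensions of $E
\otimes_k A$. Since $A$ is proper, $E$ is perfect over $R$. So $Z$
has an overlap $c$ which depends only on $A$.

Truncate $Z$ at $a = \inf E$ and let $v$ be the composite $Z' \to Z
\to E$. The octahedral axiom gives a triangle $Z'' \to \cone(v) \to
\Sigma^{-2}E$, whence $\inf\cone(v) > a$. We can take $h = \max\{h_0,
c\}$.
\end{proof}

By part (2), we have $\gamma(M) < \infty$ for each perfect bimodule
$M$. Together with \eqref{equ:lower}, this shows that the Serre
dimensions are finite.

\section{D\'evissage over $A$}
\label{sec:devissage}

Let $K$ denote the non-connective K-theory of perfect modules. It is
a localizing invariant which commutes with filtered colimits; see
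\cite{BGT}. We use two further results about it.

The first comes from Bass's fundamental theorem. For each DG algebra
$P$ there is a natural surjection
\begin{equation}
\label{equ:Bass}
  K_i(P[t^{\pm 1}]) \to K_{i-1}(P).
\end{equation}
It is the boundary map of the localization sequence for $P[t] \to
P[t^{\pm 1}]$, followed by the map which forgets the action of $t$ on
torsion modules. It is onto because the functor $\Perf(P) \to
\Perf(P[t])$ which lets $t$ act by zero is the cone of an
endomorphism of the induction functor, so vanishes on K-theory.

The second is \cite[thm.\ 1.3 and prop.\ 1.13]{LT}. For a pullback $P
= B' \times_B B''$ of DG algebras, there is a DG algebra $B' \odot
B''$ and a commutative square
\begin{equation}
\label{equ:LT}
  \begin{array}{ccc}
    P & \to & B'' \\
    \downarrow & & \downarrow \\
    B' & \to & B' \odot B''
  \end{array}
\end{equation}
which $K$ sends to a pullback square. There is a map $B' \odot B''
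\to B$ taking \eqref{equ:LT} to the given square, and the canonical
bimodule map $B' \otimes_P B'' \to B' \odot B''$ is a
quasi-isomorphism. The result is stated in \cite{LT} for ring
spectra. Its construction, a Verdier quotient of a lax pullback of
module categories, preserves $k$-linearity.

\begin{Definition}
An {\em augmented algebra} is a DG algebra $P$ with maps $A \to P \to
A$ whose composite is the identity. The fibre of $P \to A$ is denoted
by $P^+$, and the kernel of $K_i(P) \to K_i(A)$ by $\rK_i(P)$.
\end{Definition}

Thus $P = A \oplus P^+$ as an $A$-bimodule, and $\rK_i(P) = 0$ if and
only if $K_i(A) \to K_i(P)$ is onto.

Say that $X$ is {\em filtered by} $X_0, X_1, \ldots$ if it is the
colimit of a sequence which starts at $0$ and has these objects as
successive cones. For a right $P$-module $U$ and a left $P$-module
$V$, the normalized bar construction relative to $A$ shows that
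\begin{equation}
\label{equ:bar}
  U \otimes_P V \;\mbox{ is filtered by }\;
  U \otimes_A (\Sigma P^+)^n \otimes_A V, \quad n \geq 0.
\end{equation}
This respects any outer module structures on $U$ and $V$.

\begin{Lemma}
\label{lem:tower}
For each augmented algebra $B$ there are augmented algebras $P_0,
P_1, \ldots$ with the following properties, where $L_j = \Sigma
P_j^+$.
\begin{enumerate}
\item As $A$-bimodules, $L_0 \cong B^+$, and $L_{j+1}$ is filtered by
$\Sigma B^+ \otimes_A L_j^n$ for $n \geq 1$.

\item If $\rK_{i-1}(P_j) = 0$ for each $j$, then $\rK_i(B) = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We construct factorizations $A \to B_j \to B$ of the structure map,
starting with $B_0 = A$. Given $B_j$, set
\[
  P_j = B_j \times_B A, \qquad B_{j+1} = B_j \odot A.
\]
The map $A \to B_j$ and the identity of $A$ induce $A \to P_j$, and
the projection $P_j \to A$ is an augmentation. The square
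\eqref{equ:LT} gives a map $B_j \to B_{j+1}$ under $A$ and over $B$.

(1) Since $P_j$ is a pullback,
\[
  L_j \cong \cone(P_j \to A) \cong \cone(B_j \to B),
  \qquad \cone(P_j \to B_j) \cong B^+
\]
as $A$-bimodules. In particular, $L_0 \cong B^+$.

The square defining $P_j$ is also a pushout of $P_j$-bimodules. Hence
the maps from $B_j$ and $A$ to $B_j \otimes_{P_j} A \cong B_{j+1}$
induce a bimodule map $s_j \colon B \to B_{j+1}$, which is a section
of $B_{j+1} \to B$. It is the pushout product of $P_j \to B_j$ and
$P_j \to A$, so
\[
  \cone(s_j) \cong \cone(P_j \to B_j) \otimes_{P_j} \cone(P_j \to A).
\]
As $s_j$ is a section, $L_{j+1} \cong \Sigma\cone(s_j)$. Now apply
\eqref{equ:bar}, using $\Sigma P_j^+ = L_j$.

(2) The map $B_j \to B_{j+1}$ is the composite of $B_j \to B$ and
$s_j$. So on cohomology, $B_{j+1} \to B$ is onto and the kernel of
$B_j \to B$ dies in $B_{j+1}$. Therefore $B$ is the colimit of the
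$B_j$, and $K_i(B)$ is the colimit of the $K_i(B_j)$.

By \eqref{equ:LT}, the maps $K(B_j) \to K(B_{j+1})$ and $K(P_j) \to
K(A)$ have the same cofibre. The second map is split surjective, so
there is an exact sequence
\[
  K_i(B_j) \to K_i(B_{j+1}) \to \rK_{i-1}(P_j).
\]
If the last group vanishes for each $j$, then $K_i(A) = K_i(B_0) \to
K_i(B)$ is onto.
\end{proof}

\begin{Definition}
A class $\sL$ of $A$-bimodules containing $0$ is {\em coconnective}
if it is closed under $\otimes_A$, $\Sigma^{-1}$, extensions, and
colimits of sequences, and if there is an integer $b \geq 0$ with
$\inf L \geq -b$ for all $L \in \sL$.
\end{Definition}

\begin{Remark}
\label{rmk:generate}
Suppose that a set of bimodules is closed under $\otimes_A$ and has a
common lower bound for $\inf$. Then its closure under $\Sigma^{-1}$,
extensions, and colimits of sequences is coconnective. Indeed, these
three operations preserve the bound and commute with $\otimes_A$ in
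each variable.
\end{Remark}

\begin{Proposition}
\label{pro:devissage}
Let $\sL$ be a coconnective class and $P$ an augmented algebra with
$P^+ \in \Sigma^{-1}\sL$. Then $\rK_i(P) = 0$ for $i \leq 0$.
\end{Proposition}

\begin{proof}
We prove the conclusion for all $P$ with $P^+ \in \Sigma^{-m}\sL$, by
descending induction on $m \geq 1$.

{\em The case $m \geq b + 3h + 1$.} By \eqref{equ:Bass}, it is enough
to show that $K_0(A_R) \to K_0(P_R)$ is onto for each $R$. We show
that each $X \in \Perf(P_R)$ is a finite iterated extension of
modules induced from $\Perf(A_R)$.

Let $X \neq 0$ and set $a = \inf X$. This is finite because $P$ is
bounded below. There is a distinguished triangle of $A_R$-modules
\begin{equation}
\label{equ:triangle}
  Y \to X \to E, \qquad Y = X \otimes_P P^+, \quad E = X \otimes_P A,
\end{equation}
where $E$ is perfect. By \eqref{equ:bar}, the complex $Y$ is filtered
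by complexes $X \otimes_A L$ with $L = (\Sigma P^+)^n \otimes_A P^+
\in \Sigma^{-m}\sL$. Lemma \ref{lem:h}(2) gives
\[
  \inf Y \geq a + m - b - h \geq a + 2h + 1.
\]
In particular, $E \neq 0$ and $\inf E = a$. So $- \otimes_P A$
detects the zero object of $\Perf(P_R)$.

We argue by induction on $\sup E - \inf E$. If $\sup E \leq a + h$,
let $v \colon E' \to E$ be the identity. Otherwise take $v$ from
Lemma \ref{lem:h}(3). In both cases $\sup E' \leq a + h$, and
$\cone(v)$ is zero or has a smaller value of $\sup - \inf$ than $E$.

Lemma \ref{lem:h}(1) gives $\Hom(E', \Sigma Y) = 0$, so $v$ lifts to
$E' \to X$ by \eqref{equ:triangle}. Let $X'$ be the cone of the
adjoint morphism $E' \otimes_A P \to X$. Then $X' \otimes_P A \cong
\cone(v)$, so $X'$ is zero or is covered by the induction. This
settles the case.

{\em The step from $m+1$ to $m$.} Let $B^+ \in \Sigma^{-m}\sL$ and
apply Lemma \ref{lem:tower}. We have $L_0 \in \Sigma^{-m}\sL$. If
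$L_j \in \Sigma^{-m}\sL$, then for $n \geq 1$,
\[
  \Sigma B^+ \otimes_A L_j^n \in \Sigma^{1-m-nm}\sL
  \subseteq \Sigma^{-m}\sL,
\]
whence $L_{j+1} \in \Sigma^{-m}\sL$. Thus $P_j^+ \in
\Sigma^{-m-1}\sL$ for each $j$. By induction, $\rK_{i-1}(P_j) = 0$
for $i \leq 0$, so $\rK_i(B) = 0$ by Lemma \ref{lem:tower}(2).
\end{proof}

When $\gamma(M) = 0$, the powers of $M$ need not have a common lower
bound. The next proof gets around this by using a different class for
each stage of the tower.

\begin{Proposition}
\label{pro:K0}
Let $M$ be a perfect bimodule with $\gamma(M) \leq 0$, and let $B$ be
an augmented algebra with $B^+ \cong \Sigma^{-1}M$. Then $\rK_0(B) =
0$.
\end{Proposition}

\begin{proof}
For $j \geq 0$, consider the bimodules
\[
  \Sigma^{-s}M^n \quad\mbox{with}\quad 1 \leq n \leq (j+1)s.
\]
They are closed under $\otimes_A$. They satisfy
\[
  \inf \Sigma^{-s}M^n \geq \frac{n}{j+1} + \inf M^n,
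\]
and the right hand side is bounded below independently of $n$ because
$\gamma(M) \leq 0$. By Remark \ref{rmk:generate} they generate a
coconnective class $\sL_j$. We have $M \otimes_A \sL_j \subseteq
\sL_{j+1}$, since $1 \leq n \leq (j+1)s$ implies $n + 1 \leq (j+2)s$.

Apply Lemma \ref{lem:tower} to $B$. Then $L_0 \cong \Sigma^{-1}M \in
\sL_0$, and $L_{j+1}$ is filtered by $M \otimes_A L_j^n$ for $n \geq
1$. By induction, $L_j \in \sL_j$ for each $j$; that is, $P_j^+ \in
\Sigma^{-1}\sL_j$. Proposition \ref{pro:devissage} gives
$\rK_{-1}(P_j) = 0$, and Lemma \ref{lem:tower}(2) finishes the proof.
\end{proof}

\section{Traces of nilpotent morphisms}
\label{sec:traces}

Fix a perfect bimodule $M$. Choose a cofibrant model for it, so that
it defines a DG endofunctor of the DG category of cofibrant perfect
modules.

\begin{Definition}
The DG category $\sE$ has as objects the pairs $(E,f)$, where $E$ is
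a cofibrant perfect module and $f \colon E \to ME$ is closed of
degree zero. The complex of morphisms $(E,f) \to (E',f')$ is the
desuspended cone of the map
\[
  \Hom^{\bullet}(E,E') \to \Hom^{\bullet}(E,ME'),
  \qquad g \mapsto f'g - M(g)f.
\]
So a morphism is a pair $(g,\eta)$. Composition is given by
\[
  (g',\eta')(g,\eta) = (g'g,\; \eta'g \pm M(g')\eta).
\]
\end{Definition}

The category $\sE$ is pretriangulated, and cones are formed on the
underlying modules. Let $\sN$ be the thick subcategory of
${\rm H}^0(\sE)$ generated by $(A,0)$. It contains $(E,0)$ for each
$E$.

The next two lemmas are standard facts about twisted endomorphisms;
we include proofs.

\begin{Lemma}
\label{lem:additive}
The map $(E,f) \mapsto \tr(f)$ is additive on distinguished triangles
of ${\rm H}^0(\sE)$.
\end{Lemma}

\begin{proof}
Let $Q$ be the path algebra of the quiver with two vertices and one
arrow. A closed morphism $(g,\eta) \colon (E,f) \to (E',f')$ of
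degree zero gives a perfect module $g$ over $A \otimes_k Q$, together
with an endomorphism $(f,f',\eta)$ twisted by $M \otimes_k Q$. Its
trace lies in
\[
  \HH_0(A \otimes_k Q, M \otimes_k Q) = \HH_0(A,M) \otimes_k \HH_0(Q).
\]
The traces on the source, target, and cone of $(g,\eta)$ are obtained
by applying the maps $\HH_0(Q) \to k$ induced by the source, target,
and cone functors $\Perf(Q) \to \Perf(k)$. The space $\HH_0(Q)$ is
spanned by the classes of the two indecomposable projectives. On
these classes the three maps are Euler characteristics, so the second
is the sum of the other two.
\end{proof}

\begin{Lemma}
\label{lem:nil}
If $f$ is nilpotent, then $X = (E,f)$ belongs to $\sN$.
\end{Lemma}

\begin{proof}
The functor $M$ acts on $\sE$, and $\varphi = (f,0)$ is a closed
morphism $X \to MX$. The structure map of $\cone(\varphi)$ is induced
by the map of arrows
\[
  (f, M(f)) \colon (E \to ME) \longrightarrow (ME \to M^2E).
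\]
This factors through the identity arrow of $ME$, whose cone is
contractible. So the structure map is null-homotopic and
$\cone(\varphi) \cong (\cone(f),0)$ is in $\sN$. The same applies to
each $M^n(\varphi)$, and the octahedral axiom gives
$\cone(\varphi^n) \in \sN$ for all $n \geq 1$.

If $f^n$ is null-homotopic, then $\varphi^n$ and $M^n(\varphi^n)$ are
cohomologous to morphisms of the form $(0,\eta)$. Two such morphisms
compose to zero, so $\varphi^{2n} = 0$ in ${\rm H}^0(\sE)$. Hence $X$
is a direct summand of $\Sigma^{-1}\cone(\varphi^{2n})$.
\end{proof}

{\it Proof of Theorem C.} Let $B$ be the DG endomorphism algebra of
$(A,0)$. The functors $E \mapsto (E,0)$ and $(E,f) \mapsto E$ make it
an augmented algebra with $B^+ = \Sigma^{-1}M$. By Proposition
\ref{pro:K0}, the map $K_0(A) \to K_0(B)$ is onto.

This map factors through $K_0(\sN)$. The category $\sN$ is dense in
$\Perf(B)$, so $K_0(\sN) \to K_0(B)$ is injective by \cite[cor.\
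2.3]{Th}. Hence $K_0(\sN)$ is generated by the classes of the objects
$(E,0)$. By Lemma \ref{lem:additive} the trace vanishes on all of
$\sN$, and Lemma \ref{lem:nil} completes the proof. \hfill $\Box$

We will use Theorem C in the following form. It holds for every
smooth and proper DG algebra, so also in the functor categories of
Remark \ref{rmk:Fun}.

\begin{Proposition}
\label{pro:key}
Let $\alpha \colon M \to S$ be a morphism of perfect bimodules, and
let $f \colon E \to ME$ satisfy $\Tr_E(\alpha_E f) \neq 0$. Then
$\gamma(M) \geq 0$. If $\gamma(M) = 0$, then $f$ is not nilpotent.
\end{Proposition}

\begin{proof}
The trace is natural in the bimodule, so $\tr(f) \neq 0$ by Remark
\ref{rmk:Serre}. By Theorem C, either $\gamma(M) > 0$ or $f$ is not
nilpotent.

If $\gamma(M) < 0$, then $\inf M^n \to \infty$. Parts (1) and (2) of
Lemma \ref{lem:h} give $\Hom(E,M^nE) = 0$ for large $n$, so $f$ would
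be nilpotent. Hence this case does not occur.
\end{proof}

\section{Proofs of Theorems A and B}
\label{sec:proof}

\subsection{Proof of Theorem A(1)}

Let $E \in \sT$ be indecomposable. Choose a linear form on the local
algebra $\End(E)$ which vanishes on the radical and takes the value
$1$ at $\id_E$. By Serre duality it corresponds to a morphism $f
\colon E \to SE$ with $\Tr_E(f) = 1$. Proposition \ref{pro:key} with
$\alpha = \id_S$ gives $\gamma(S) \geq 0$.

Suppose that $\gamma(S) = 0$. Then $f$ is not nilpotent, by the same
proposition. Let $g \colon F \to E$ be a non-isomorphism with $F$
indecomposable. For each $v \colon E \to F$, the composite $gv$ is in
the radical, so $\Tr_E(fgv) = 0$. Serre duality gives
\begin{equation}
\label{equ:fg}
  fg = 0.
\end{equation}
If $f$ were not an isomorphism, we could take $g = S^{-1}(f)$. Then
applying $S$ to \eqref{equ:fg} would give $f^2 = 0$. So $f$ is an
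isomorphism, and \eqref{equ:fg} says that $g = 0$.

Thus every non-zero morphism between indecomposable objects is an
isomorphism. Properness implies $E \not\cong \Sigma^i E$ for $i \neq
0$. Take one object from each suspension orbit of indecomposable
summands of $A$. Their direct sum generates $\sT$, and its DG
endomorphism algebra is quasi-isomorphic to a finite product
$\Lambda$ of finite dimensional division algebras.

Smoothness is Morita invariant, so $\Lambda$ has finite projective
dimension over the self-injective algebra $\Lambda^e$. Hence it is
projective over $\Lambda^e$; that is, $\Lambda$ is separable.
Conversely, the Serre functor of a separable algebra is the identity,
so its Serre dimension is zero.

\subsection{Proof of Theorem A(2)}
\label{subsec:A2}

We work in $\sD = \Fun(\sU,\sT)$. Let $\iota \in \sD$ be the
inclusion and set
\[
  M(\Phi) = S_{\sT}\Phi S_{\sU}^{-1}.
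\]
By \eqref{equ:lower} and \eqref{equ:sum},
\begin{equation}
\label{equ:gammaM}
  \gamma(M) \leq \uS\sT - \lS\sU.
\end{equation}
The right adjoint $\iota^!$ satisfies $\iota^! S_{\sT}\iota \cong
S_{\sU}$. So for $\Psi \in \Fun(\sU,\sU)$ there are natural
isomorphisms
\begin{equation}
\label{equ:universal}
  \Hom(\iota, S_{\sT}\iota\Psi) \cong \Hom(\id_{\sU}, S_{\sU}\Psi)
  \cong \Hom(S_{\sU}^{-1}, \Psi).
\end{equation}
Let $f \colon \iota \to M(\iota)$ correspond to the identity of
$S_{\sU}^{-1}$.

Since $\iota \neq 0$, Serre duality in $\sD$ provides $g \colon \iota
\to S_{\sT}\iota S_{\sU}$ with $\Tr_{\iota}(g) = 1$. It corresponds
under \eqref{equ:universal} to some $\lambda \colon S_{\sU}^{-1} \to
S_{\sU}$, and naturality says that $g = (S_{\sT}\iota\lambda) \circ
f$.

The morphism $\lambda$ induces a morphism of bimodules $\alpha$ from
$M$ to the Serre functor of $\sD$, with $\alpha_{\Phi} =
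S_{\sT}\Phi\lambda$. Thus $\Tr_{\iota}(\alpha_{\iota}f) = 1$.
Proposition \ref{pro:key} gives $\gamma(M) \geq 0$, and the result
follows from \eqref{equ:gammaM}.

\subsection{Proof of Theorem A(3)}

The inequalities follow from parts (1) and (2). An orthogonal direct
factor inherits the Serre functor of $\sT$, so has dimension
$\delta$.

Conversely, suppose that $\delta' = \delta$. The primitive
idempotents of the finite dimensional commutative algebra
$\HH^0(\sU)$ split $\sU$ into orthogonal factors. Each is admissible
in $\sT$ and fractionally Calabi--Yau of dimension $\delta$. So we
can assume that $\End(\iota) \cong \HH^0(\sU)$ is local.

Keep the notation of \ref{subsec:A2}. Now $\gamma(M) = 0$, so $f$ is
not nilpotent by Proposition \ref{pro:key}. For some $n \geq 1$, the
functors $S_{\sT}^n$ and $S_{\sU}^n$ are the same power of $\Sigma$,
whence $M^n \cong \id$. Under this isomorphism, $f^n$ becomes an
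element $u \in \End(\iota)$ and $f^{jn}$ becomes $u^j$. So $u$ is not
nilpotent and is therefore invertible.

It follows that $f$ is a split monomorphism and $M^{n-1}(f)$ is a
split epimorphism. Since $M$ is an equivalence, $f$ is an
isomorphism. Thus $S_{\sT}\sU = \sU$. By Serre duality, the left and
right orthogonals of $\sU$ coincide, so $\sU$ is an orthogonal direct
factor.

\subsection{Proof of Theorem B(1)}
\label{subsec:B1}

We work in $\Fun(\sT,\sT)$. For a perfect bimodule $N$, set
$M_N(\Phi) = N\Phi S$. Then $\gamma(M_N) \leq \gamma(N) + d$ by
\eqref{equ:sum}.

Let $f \colon \id \to NS = M_N(\id)$ be non-zero. By Serre duality
there is $\beta \colon NS \to S^2$ with $\Tr_{\id}(\beta f) = 1$.
Since $S$ is invertible, $\beta = \lambda S$ for some $\lambda \colon
N \to S$. This induces a morphism $\alpha$ from $M_N$ to the Serre
functor, with $\alpha_{\id} = \beta$. Proposition \ref{pro:key} gives
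\begin{equation}
\label{equ:dichotomy}
  \gamma(N) + d \geq 0,
  \mbox{ and in case of equality $f$ is not nilpotent.}
\end{equation}

By \eqref{equ:HH} we have $\HH_j(A,N) \cong \Hom(\id, \Sigma^{-j}NS)$.
Applying \eqref{equ:dichotomy} to $\Sigma^{-j}N$ therefore shows
\begin{equation}
\label{equ:vanishing}
  \HH_j(A,N) = 0 \quad\mbox{for } j > \gamma(N) + d.
\end{equation}
Equation \eqref{equ:HH} and Serre duality in $\Fun(\sT,\sT)$ give
\[
  \HH_{-j}(A) \cong \HH_j(A)^*, \qquad
  \HH^j(A) \cong \HH_{-j}(A,S^{-1}) \cong \HH_j(A,S)^*.
\]
Now use \eqref{equ:vanishing} for $N = A$, $S^{-1}$, and $S$, where
$\gamma(N)$ is $0$, $-e$, and $d$.

\subsection{Proof of Theorem B(2)}

Here $e = d$, so $\HH^{<0}(A) = 0$ by part (1).

Take $N = S^{-1}$ in \ref{subsec:B1}. Then $\gamma(N) + d = 0$ and
$M_N(\id) \cong \id$, and $M_N$ acts on $\End(\id) = \HH^0(A)$ by an
algebra automorphism. Let $z$ be in the nilradical of this finite
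dimensional commutative algebra, and view it as a morphism $f \colon
\id \to M_N(\id)$. Then $f^n$ is a product of $n$ elements of the
nilradical, so $f$ is nilpotent. By \eqref{equ:dichotomy}, it is
zero.

Hence $\HH^0(A)$ is reduced. The hypotheses and the formation of
$\HH^0(A)$ are compatible with field extensions, so $\HH^0(A)$ is
\'etale.

\subsection{Proof of Theorem B(3)}

By \cite[thm.\ 1.2]{M}, the spectral sequence degenerates for a
smooth and proper DG category over a perfect field of characteristic
$p$, provided that it has a smooth and proper lift to $W_2(k)$ and
that $\HH_j$ vanishes for $j \notin [-p,p]$. If $d < p+1$, then the
last condition holds by part (1).

\end{document}
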